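\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}

\title{Short proofs for tight paths and zigzags in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two upper bounds of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete for tight paths, one in uniform hypergraphs and one in convex geometric hypergraphs. For the first, we show that the tight path built greedily along a random ordering of the vertices of an $r$-graph has expected length exactly equal to the average $(r-1)$-degree. This identity takes a few lines to prove, and it yields the sharp bound conjectured by Kalai and recently established by a counting argument. The second bound follows from one application of the pigeonhole principle.
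\end{abstract}

\section{Introduction}

This note concerns the number of edges that forces a long tight path in a uniform hypergraph, with or without a cyclic order on the vertices. Let $r\ge2$ and $k\ge1$. A \emph{tight $k$-path} in an $r$-uniform hypergraph ($r$-graph) is a sequence $v_0v_1\dots v_{k+r-2}$ of distinct vertices in which every $r$ consecutive terms form an edge. Its \emph{length} is $k$. We write $\ex(n,P_k^r)$ for the largest size of an $r$-graph on $n$ vertices with no such path.

Erd\H{o}s and Gallai~\cite{EG} proved $\ex(n,P_k^2)\le (k-1)n/2$, and Kalai (see~\cite{FF}) conjectured an extension to all $r$ and all tight trees. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite[Theorem 1.2]{FJKMV} showed that
\begin{equation}\label{old}
\ex(n,P_k^r)\le
\begin{cases}
\frac{k-1}{2}\binom{n}{r-1} & \text{for even } r,\\[3pt]
\frac12\bigl(k+\lfloor\frac{k-1}{r}\rfloor\bigr)\binom{n}{r-1} & \text{for odd } r.
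\end{cases}
\end{equation}
Kalai's conjecture was settled in 2026 by Mubayi and Verstra\"ete~\cite{MV}, with a proof found by GPT-6 Astra that extends its permutation argument for the Erd\H{o}s--S\'os conjecture~\cite{AB}. The case of paths is the following, where $\partial H$ is the family of $(r-1)$-sets contained in an edge of $H$.

\begin{theorem}[\cite{MV}]\label{tight}
Let $n,k\ge1$ and $r\ge2$. An $n$-vertex $r$-graph $H$ with no tight $k$-path satisfies
\[ |H|\le\frac{k-1}{r}\,|\partial H|\le\frac{k-1}{r}\binom{n}{r-1}. \]
\end{theorem}

Since $r\ge2$, this implies both cases of~\eqref{old}. The shortest earlier proof of Theorem~\ref{tight} that we know is in~\cite[Section 2]{MV}. It considers permutations with a marked position, and for each $\ell$ the family of those that support a tight $\ell$-path. After some members are discarded, a rotation injects each family into the next, and the losses are summed over $\ell$. For general trees, Frederickson~\cite{Fr} simplified the argument using random orderings. Kuang, Mubayi and Wang~\cite{KMW} counted copies of trees by embedding them along a permutation and bounding the number of failures by injections.

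We replace these estimates by an identity. Given an ordering $u_1,\dots,u_n$ of the vertices of $H$, build the \emph{greedy path} as follows. Start with $u_1\dots u_{r-1}$, regarded as a path of length $0$. For $t=r,\dots,n$, append $u_t$ if it forms an edge with the last $r-1$ vertices of the current path, and skip it otherwise.

\begin{theorem}\label{greedy}
Let $H$ be an $r$-graph on $n\ge r\ge2$ vertices. For a uniformly random ordering of the vertices, the expected length of the greedy path is exactly $r|H|/\binom{n}{r-1}$.
\end{theorem}

For a graph, this expectation is the average degree. The proof uses no marked positions, no families indexed by the length, and no induction on $k$. We have not found the identity in the literature, but its ingredients have precedents. The step we analyze is the rotation of~\cite{MV}, with the outgoing vertex thrown away. Apart from the choice of the first edge, the greedy rule is the simplest case of the procedure in~\cite{KMW}. Keeping a distribution uniform by reversible moves is the idea behind the pedestrian proof (see~\cite{DMPRT}) of the Graham--Kleitman theorem on increasing trails~\cite{GK}.

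\medskip

{\bf Convex geometric hypergraphs.} A \emph{convex geometric hypergraph}, or cgh, is a hypergraph whose vertices are points in strictly convex position in the plane. Only their clockwise cyclic order will matter. Perles (see~\cite{KP,FJKMV}) proved that the Erd\H{o}s--Gallai bound holds for convex geometric graphs even if one forbids only the paths whose vertices lie in the clockwise order $v_0,v_2,v_4,\dots,v_5,v_3,v_1$. These paths were generalized in~\cite[Definition 1.4]{FJKMV}, which we restate in an equivalent form.

\begin{definition}[Zigzag paths]\label{defz}
Let $r$ be even, and let $v_0v_1\dots v_{k+r-2}$ be a tight $k$-path in an $r$-uniform cgh. For $0\le j<r$, let $C_j$ be the sequence of those $v_i$ with $i\equiv j\pmod r$, written with increasing subscripts if $j$ is even and with decreasing subscripts if $j$ is odd. The path is a \emph{$k$-zigzag} if the concatenation $C_0C_1\dots C_{r-1}$ lists its vertices in clockwise order.
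\end{definition}

For instance, when $r=4$ and $k=5$ the order is $v_0,v_4,v_5,v_1,v_2,v_6,v_7,v_3$. The main geometric result of~\cite{FJKMV} is the following.

\begin{theorem}[{\cite[Theorem 1.5]{FJKMV}}]\label{zigzag}
Let $n,k\ge1$ and let $r\ge2$ be even. An $n$-vertex $r$-uniform cgh $H$ with no $k$-zigzag satisfies
\[ |H|\le\frac{(k-1)(r-1)}{r}\,|\partial H|\le\frac{(k-1)(r-1)}{r}\binom{n}{r-1}. \]
\end{theorem}

Constructions in~\cite{FJKMV}, which we do not revisit, show that this is asymptotically sharp for $k\equiv1\pmod r$. The original proof divides the ends of zigzags into those that can be extended and those that cannot, builds an injection for each kind, and inducts on $k$. We keep its way of extending a zigzag, which goes back to Perles. We replace the rest by a single labelling, modelled on Seidenberg's proof~\cite{Se} of the Erd\H{o}s--Szekeres theorem on monotone subsequences.

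\medskip

{\bf Organization.} Section~\ref{extend} contains the one geometric observation we need, and Section~\ref{pfz} deduces Theorem~\ref{zigzag}. Theorems~\ref{greedy} and~\ref{tight} are proved in Section~\ref{pft}, which can be read on its own. No outside result is used in any proof.

\medskip

{\bf Notation.} The number of edges of $H$ is $|H|$. For an $r$-uniform cgh $H$, let $A(H)$ be the set of tuples $x=(x_0,\dots,x_{r-1})$ that list an edge clockwise, starting from any of its vertices. Thus $|A(H)|=r|H|$. Coordinates of these tuples are indexed modulo $r$.

\section{Extending zigzags}\label{extend}

Let $r$ be even and let $H$ be an $r$-uniform cgh.

\begin{definition}
The \emph{end} of a zigzag is the tuple $x\in A(H)$ in which $x_j$ is the vertex of $C_j$ with the largest subscript.
\end{definition}

So the end lists the last edge of the zigzag, and $x_j$ is the last term of $C_j$ for even $j$ and the first term for odd $j$. Every $x\in A(H)$ is the end of the $1$-zigzag $x_0\dots x_{r-1}$.

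\begin{proposition}\label{pair}
Let $x\ne y$ be ends of $i$-zigzags that differ only in coordinate $j\equiv i-1\pmod r$. Then $x$ or $y$ is the end of an $(i+1)$-zigzag.
\end{proposition}

\begin{proof}
Both $x_j$ and $y_j$ lie on the open clockwise arc from $x_{j-1}$ to $x_{j+1}$ (a full turn if $r=2$). By symmetry, assume that on this arc $y_j$ comes after $x_j$ if $j$ is even, and before $x_j$ if $j$ is odd. Take a zigzag $v_0\dots v_{i+r-2}$ with end $x$, and set $v_{i+r-1}=y_j$. As $x_j=v_{i-1}$, the set $\{v_i,\dots,v_{i+r-1}\}$ is the edge listed by $y$.

For even $j$, the vertex $y_j$ lies strictly between $x_j$, the last term of $C_j$, and $x_{j+1}$, the first term of $C_{j+1}$. For odd $j$, it lies strictly between $x_{j-1}$, the last term of $C_{j-1}$, and $x_j$, the first term of $C_j$. In both cases it is a new vertex, in the place that Definition~\ref{defz} requires of $v_{i+r-1}$. So $v_0\dots v_{i+r-1}$ is a zigzag with end $y$.
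\end{proof}

\section{Proof of Theorem \ref{zigzag} on zigzags}\label{pfz}

For $x\in A(H)$, let $\ell(x)$ be the greatest length of a zigzag with end $x$. Initial parts of zigzags are zigzags, so $1\le\ell(x)\le k-1$. Label $x$ by the number $\ell(x)$ together with the $(r-1)$-tuple left when coordinate $\ell(x)-1\pmod r$ is erased from $x$. This tuple lists a member of $\partial H$ clockwise, so there are at most $(k-1)(r-1)|\partial H|$ labels. If $x\ne y$ had the same label, Proposition~\ref{pair} would contradict the maximality of $\ell(x)$ or of $\ell(y)$. Hence
\[ r|H|=|A(H)|\le(k-1)(r-1)|\partial H|. \tag*{$\square$} \]

\section{Proof of Theorems \ref{greedy} and \ref{tight} on tight paths}\label{pft}

\begin{proof}[Proof of Theorem~\ref{greedy}]
As the greedy path is built, keep a list consisting of its last $r-1$ vertices followed by the vertices not yet examined, all in order. The list starts as $u_1,\dots,u_n$, and each of the $n-r+1$ steps changes it by this rule:
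\begin{center}
\emph{If the first $r$ entries form an edge, delete the first entry; otherwise delete the $r$th.}
\end{center}
The path gains an edge precisely in the first case.

The rule turns a uniformly random list of $m\ge r$ distinct vertices of $H$ into a uniformly random list of $m-1$ distinct vertices of $H$. Indeed, fix an outcome $y_1,\dots,y_{m-1}$ and a vertex $z$ not in it. Exactly one list gives this outcome by losing $z$: the one with $z$ inserted in position $1$ if $\{z,y_1,\dots,y_{r-1}\}$ is an edge, and in position $r$ if it is not. So every outcome arises from the same number $n-m+1$ of lists.

At every step, therefore, the first $r$ entries form a uniformly random $r$-set, which is an edge with probability $|H|/\binom nr$. By linearity of expectation, the expected length is
\[ (n-r+1)\,\frac{|H|}{\binom nr}=\frac{r|H|}{\binom{n}{r-1}}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
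We may assume $n\ge r$, since otherwise $H$ has no edges. The greedy path always has length at most $k-1$. It has length $0$ unless $\{u_1,\dots,u_{r-1}\}\in\partial H$, an event of probability $|\partial H|/\binom{n}{r-1}$. Theorem~\ref{greedy} now gives $r|H|\le(k-1)|\partial H|$.
\end{proof}

\section{Concluding remarks}

$\bullet$ The proof of Theorem~\ref{greedy} shows that each edge of $H$ lies on the greedy path with probability exactly $r/\binom{n}{r-1}$. This is because the edge forms the first $r$ entries with probability $1/\binom nr$ at each step, and it can do so only once. Arguing as for Theorem~\ref{tight}, if $H$ is nonempty and its edges have nonnegative weights with sum $W$, then some tight path has weight at least $rW/|\partial H|$. For $r=2$ this is a theorem of Frieze, McDiarmid and Reed~\cite{FMR}.

\medskip

$\bullet$ The labelling in Section~\ref{pfz} also counts ends. In an arbitrary $r$-uniform cgh with $r$ even, let $\ell(x)$ be the largest $i\le k$ such that $x$ is the end of an $i$-zigzag. The tuples with $\ell(x)<k$ still get distinct labels. So at least $r|H|-(k-1)(r-1)|\partial H|$ tuples are ends of $k$-zigzags, which recovers~\cite[Theorem 3.1]{FJKMV}.

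\medskip

$\bullet$ Section~\ref{pft} relies on each new edge being attached to the $r-1$ most recent vertices. It does not give a new proof of Kalai's conjecture for general tight trees, for which we refer to~\cite{Fr,KMW,MV}.

\end{document}
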